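\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\domp}{\mathsf{Dom}^{+}}

\title{Eigenpoints of Recursive Systems: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
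Let $\bfy=\bG(x,\bfy)$ be a well-conditioned system of power series
equations, whose solution has radius of convergence $\rho$ and takes the
value $\btau$ there. Bell, Burris and Yeats showed how to recognize
$(\rho,\btau)$ among the characteristic points of the system. We give a
short, self-contained proof of their results:
\begin{itemize}
\item[(a)] no two characteristic points are comparable;
\item[(b)] a characteristic point equals $(\rho,\btau)$ exactly when the
Jacobian of $\bG$ has spectral radius $1$ there;
\item[(c)] if $(\rho,\btau)$ is a characteristic point, then all the others
have smaller first coordinate.
\end{itemize}
The main step is to apply $e^s\ge 1+s$ to each term of the system. We also
give a system with infinitely many characteristic points, which answers a
question of the same authors.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

The exponential growth rate of a counting sequence is set by the radius of
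convergence $\rho$ of its generating function $T(x)$. When $T(x)$ is known
only through an equation $y=G(x,y)$, one tries to read $\rho$ off the
equation. The usual method, which goes back to P\'olya's work on trees, is
to look for $(\rho,T(\rho))$ among the solutions of $y=G(x,y)$,
$1=G_y(x,y)$. Bender \cite{Bender} gave a general form of the method in
1974, and Canfield \cite{Canfield} pointed out in 1984 that the choice of
solution needs care. In 1989 Meir and Moon \cite{MM} showed that for
nonlinear $G$ with non-negative coefficients there is at most one positive
solution in the interior of the domain of $G$.

In the 1990s Lalley \cite{Lalley}, Drmota \cite{Drmota} and Woods
\cite{Woods} took up irreducible systems $\bfy=\bG(x,\bfy)$. The extra
equation is now $\det(I-J_\bG)=0$, where $J_\bG$ is the Jacobian matrix with
respect to $\bfy$, and the enlarged system can have several positive
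solutions. These are the \emph{characteristic points}. In 2010 Bell, Burris
and Yeats \cite{BBY} proved that a characteristic point is the desired point
$(\rho,\btau)$ exactly when $J_\bG$ has spectral radius $1$ there. Their
theorem covers points on the boundary of the domain of $\bG$. Pivoteau and
Salvy \cite{PS} have since extended the criterion to a wider class of
irreducible systems.\footnote{We work under the hypotheses of \cite{BBY},
whose results we number as in the revised arXiv version. The step-by-step
comparison below is with that paper; we have not made one with the proof of
the extension in \cite{PS}.}

The proof in \cite{BBY} begins by rewriting the system, through repeated
substitutions, until none of its first or second partial derivatives in
$\bfy$ vanishes. A deformation argument shows that the eigenvalue condition
survives the rewriting (Lemmas 4--7). Then come a second-order Taylor
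estimate (Proposition 11), a case analysis of the position of a
characteristic point (Lemma 13), and a mean value argument (Proposition 19).

Related results are known for a fixed value of $x$. Among them are the
extinction criterion for multitype branching processes \cite[Ch.~II]{Harris},
the spectral bound of Esparza, Kiefer and Luttenberger for polynomial systems
\cite[Theorem 4.1]{EKL}, and the minimality test of Bini, Meini and Poloni
for quadratic equations \cite[\S5]{BMP}. The customary tool in this area is
convexity along non-negative directions. It has two costs. It compares two
solutions only when one lies below the other, since even $y_1y_2$ is not
convex. And strict inequality has to be extracted from the nonlinear terms,
which may involve only a few of the variables.

The purpose of this paper is to give a proof with neither cost. Every
monomial is a convex function of the logarithms of the variables, so in those
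coordinates any two positive solutions can be compared. Moreover, once the
$i$th equation is divided by $y_i$, its term $G_i(x,\bzero)/y_i$ is
\emph{strictly} convex in $\log y_i$. So each equation supplies strictness in
its own variable. The outcome is one inequality, Lemma \ref{compare}, which
takes the place of all the steps of \cite{BBY} listed above. The system is
never rewritten, and boundary points need no separate treatment in the
comparison. We also prove the basic facts $0<\rho<\infty$ and $\btau<\infty$,
and we do without the implicit function theorem and Pringsheim's theorem.
Beyond elementary analysis and linear algebra, the only result quoted is that
an irreducible non-negative matrix has positive eigenvectors for its spectral
radius.

Several ingredients are borrowed. Logarithmic coordinates are the basis of
geometric programming \cite{DPZ}, and Bendkowski, Bodini and Dovgal
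\cite{BBD} use them to compute the singularity of an algebraic system by
convex optimization. Lemma \ref{least} is the standard Kleene iteration (see
\cite{EKL}); that no positive solution has $x>\rho$ is also proved in
\cite{PS}. Testing an inequality against a left Perron eigenvector is done in
\cite[Proposition 11]{BBY}. Our Lemma \ref{extreme} extends the two-cycle
bound of \cite[Lemma 9]{BBY} to closed walks, and passes to the limit as in
\cite[Lemma 12]{BBY}. The perturbation in the proof of Theorem \ref{main}(b)
is familiar from the method of upper and lower solutions (see \cite{Amann}).
Our contribution is the strict comparison in Lemma \ref{compare} and the
reduction of the theorem to it.

\subsection{Outline}
Section \ref{sec systems} defines the systems and constructs their solutions.
Section \ref{sec char} proves the comparison lemma and applies it to
characteristic points and to $(\rho,\btau)$. The main result, Theorem
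\ref{main}, is in Section \ref{sec eigen}. Section \ref{sec open} and
Appendix \ref{app example} concern a question from \cite{BBY} and play no
part in the proof. Appendix \ref{app background} states the textbook facts
that we use.

\section{Well-Conditioned Systems}\label{sec systems}

Let $\bfy=(y_1,\ldots,y_m)$, $\bG=(G_1,\ldots,G_m)$ and
$J_\bG=(\partial G_i/\partial y_j)$. Between vectors, both $\le$ and $<$ are
meant in every coordinate. The \emph{dependency graph} of $\bG$ has vertices
$1,\ldots,m$, with an edge $i\to j$ when $y_j$ occurs in $G_i$.

\begin{definition}[\cite{BBY}]
The system $\bfy=\bG(x,\bfy)$ is \emph{well-conditioned} when
\begin{itemize}
\item[(W1)] the $G_i$ are power series with non-negative coefficients;
\item[(W2)] $\bG$ converges at some positive point;
\item[(W3)] $x$ divides every $G_i$;
\item[(W4)] no $G_i(x,\bzero)$ is the zero series;
\item[(W5)] the dependency graph is strongly connected;
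\item[(W6)] some $G_i$ has a term of degree at least $2$ in $\bfy$.
\end{itemize}
\end{definition}

We fix such a system. Its \emph{positive domain} $\domp(\bG)$ is the set of
points of $(0,\infty)^{m+1}$ at which $\bG$ converges. A \emph{positive
solution} is a point $(a,\bfb)\in\domp(\bG)$ with $\bG(a,\bfb)=\bfb$.

\subsection{The standard solution}

Let $\bT(x)$ be a vector of formal power series with $\bT(0)=\bzero$. By (W1)
and (W3), the coefficient of $x^n$ in $G_i(x,\bT(x))$ is a polynomial, with
non-negative coefficients, in the coefficients of $\bT$ of degree less than
$n$. So exactly one such $\bT$ satisfies $\bT(x)=\bG(x,\bT(x))$, and its
coefficients are non-negative. It is called the \emph{standard solution}.

\begin{lemma}\label{least}
The standard solution has the following properties.
\begin{itemize}
\item[(a)] For $a\in(0,\infty]$ we have $\bT(a)=\bG(a,\bT(a))>\bzero$, and
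the $T_i(a)$ are all finite or all infinite. In particular the $T_i$ have a
common radius of convergence $\rho\in[0,\infty]$.
\item[(b)] If $(a,\bfb)\in\domp(\bG)$ and $\bG(a,\bfb)\le\bfb$, then
$\bT(a)\le\bfb$, and so $a\le\rho$.
\item[(c)] $\rho>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Evaluating the formal identity gives
$T_i(a)=G_i(a,\bT(a))\ge G_i(a,\bzero)>0$. Hence, if $i\to j$ and
$T_j(a)=\infty$, then $T_i(a)=\infty$. Now use (W5).

(b) Put $\bT^{(0)}=\bzero$ and $\bT^{(n+1)}(x)=\bG(x,\bT^{(n)}(x))$. By
induction, $\bT^{(n)}$ has non-negative coefficients, agrees with $\bT$
through degree $n$, and satisfies $\bT^{(n)}(a)\le\bfb$. So every partial sum
of $\bT(a)$ is at most $\bfb$.

(c) Take any $(a,\bfb)\in\domp(\bG)$. By (W3),
$\bG(\varepsilon a,\bfb)\le\varepsilon\,\bG(a,\bfb)\le\bfb$ for small
$\varepsilon>0$, and (b) gives $\rho\ge\varepsilon a$.
\end{proof}

Put $\btau=\bT(\rho)$, and call $(\rho,\btau)$ the \emph{extreme point}. Its
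coordinates lie in $(0,\infty]$. Lemma \ref{extreme} will show that they are
finite.

\subsection{Characteristic points}

When the matrix $J_\bG(a,\bfb)$ is finite, we write $\Lambda(a,\bfb)$ for its
spectral radius. At a positive point its nonzero entries correspond to the
edges of the dependency graph, so it is irreducible and Proposition \ref{PF}
applies to it.

A \emph{characteristic point} is a positive solution $(a,\bfb)$ at which
$J_\bG$ is finite and $\det(I-J_\bG(a,\bfb))=0$. Since $1$ is then an
eigenvalue,
\begin{equation}\label{ge1}
\Lambda(a,\bfb)\ge 1\quad\text{at every characteristic point.}
\end{equation}

\section{Characteristic Points of Well-Conditioned Systems}\label{sec char}

\subsection{Comparing two solutions}

\begin{lemma}\label{compare}
Let $(a,\bfb)$ and $(c,\bfd)$ be distinct positive solutions with $a\le c$,
and suppose that $J=J_\bG(a,\bfb)$ is finite. Then $\Lambda(a,\bfb)\ne1$. If
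also $\bfb\le\bfd$, then $\Lambda(a,\bfb)<1$.
\end{lemma}

\begin{proof}
Put $t_j=\log(d_j/b_j)$ and $w_j=b_jt_j$. Fix $i$, and write
$G_i(a,\bfy)=\sum_{\bfk}g_{\bfk}\bfy^{\bfk}$. Then
$\sum_{\bfk}g_{\bfk}\bfb^{\bfk}=b_i$ and
$\sum_{\bfk}k_jg_{\bfk}\bfb^{\bfk}=J_{ij}b_j$ are finite, so the last series
below converges absolutely. From $a\le c$ and $e^s\ge1+s$ we get
\begin{align*}
b_i=e^{-t_i}G_i(c,\bfd)
&\ \ge\ e^{-t_i}G_i(a,\bfd)
 =\sum_{\bfk}g_{\bfk}\bfb^{\bfk}\,e^{\bfk\cdot\bft-t_i}\\
&\ \ge\ \sum_{\bfk}g_{\bfk}\bfb^{\bfk}\,(1+\bfk\cdot\bft-t_i)
 =b_i+(J\bfw)_i-w_i .
\end{align*}
The first inequality is strict if $a<c$, because $G_i$ is a nonzero multiple
of $x$. The second is strict if $t_i\ne0$, because the term $\bfk=\bzero$ has
exponent $-t_i$, and $g_{\bzero}>0$ by (W4). The two solutions are distinct,
so one of these cases occurs for some $i$. Thus $\bfw-J\bfw$ is non-negative
and nonzero. Multiplying by a positive left eigenvector $\bfv$ of $J$ for
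$\Lambda(a,\bfb)$ gives
\[
\bigl(1-\Lambda(a,\bfb)\bigr)\,(\bfv\cdot\bfw)>0 .
\]
Both claims follow, the second because $\bfb\le\bfd$ means $\bfw\ge\bzero$.
\end{proof}

\begin{proposition}[{\cite[Proposition 11]{BBY}}]\label{antichain}
No two distinct characteristic points are comparable under $\le$.
\end{proposition}

\begin{proof}
By Lemma \ref{compare} the smaller one would have $\Lambda<1$, contrary to
\eqref{ge1}.
\end{proof}

\subsection{Basic properties of the extreme point}

\begin{lemma}\label{extreme}
The extreme point is finite, and hence is a positive solution. The matrix
$J_\bG(\rho,\btau)$ is finite, and $\Lambda(\rho,\btau)\le1$.
\end{lemma}

\begin{proof}
For $0<a<c<\rho$, the points $(a,\bT(a))<(c,\bT(c))$ are positive solutions.
Since $\bG$ converges at the second, $M(a)=J_\bG(a,\bT(a))$ is finite. By
Lemma \ref{compare} its spectral radius is less than $1$.

Choose a closed walk that uses every edge of the dependency graph, and let
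$\ell$ be its length. The product of the entries of $M(a)$ along the walk is
at most $\operatorname{tr}(M(a)^\ell)\le m$. As $a$ increases to $\rho$, each
factor is positive and nondecreasing, so each stays bounded. The remaining
entries are $0$. Thus $J_\bG(\rho,\btau)=\lim_{a\to\rho^-}M(a)$ is finite,
and $\Lambda(\rho,\btau)\le1$ by continuity of the spectral radius.

By (W3) and (W6), some entry of $J_\bG$ has a term divisible by $xy_k$, for
some $k$. That term is finite at $(\rho,\btau)$, so $\rho$ and $\tau_k$ are
finite. By Lemma \ref{least}(a), every $\tau_i$ is finite and
$\btau=\bG(\rho,\btau)$.
\end{proof}

\section{Eigenpoints}\label{sec eigen}

\begin{definition}[\cite{BBY}]
An \emph{eigenpoint} is a characteristic point at which $\Lambda=1$.
\end{definition}

Since $\Lambda$ is itself an eigenvalue, every positive solution with
$\Lambda=1$ is an eigenpoint. We can now prove the main theorem of
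\cite{BBY}.

\begin{theorem}[{\cite[Theorem 21]{BBY}}]\label{main}
For every well-conditioned system $\bfy=\bG(x,\bfy)$:
\begin{itemize}
\item[(a)] the extreme point $(\rho,\btau)$ belongs to $\domp(\bG)$;
\item[(b)] if it is an interior point of $\domp(\bG)$, it is an eigenpoint;
\item[(c)] there is at most one eigenpoint;
\item[(d)] any eigenpoint equals $(\rho,\btau)$;
\item[(e)] if no eigenpoint exists, then $(\rho,\btau)$ is a boundary point
of $\domp(\bG)$ and $\Lambda(\rho,\btau)<1$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) is contained in Lemma \ref{extreme}.

Let $(a,\bfb)$ be an eigenpoint. Then $a\le\rho$ by Lemma \ref{least}(b). If
$(a,\bfb)\ne(\rho,\btau)$, Lemma \ref{compare} would give
$\Lambda(a,\bfb)\ne1$. This proves (d), and so (c).

For (b) and (e), suppose that $(\rho,\btau)$ is not an eigenpoint. Then
$\lambda=\Lambda(\rho,\btau)<1$ by Lemma \ref{extreme}, and it remains to
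show that $(\rho,\btau)$ is not interior. Assume that it is, and let $\bfu$
be a positive right eigenvector of $J_\bG(\rho,\btau)$ for $\lambda$. For
small $\varepsilon>0$ the point $(\rho,\btau+\varepsilon\bfu)$ is interior,
and
\[
\bG(\rho,\btau+\varepsilon\bfu)
=\btau+\varepsilon\lambda\bfu+o(\varepsilon)<\btau+\varepsilon\bfu .
\]
By continuity, $\bG(a,\btau+\varepsilon\bfu)<\btau+\varepsilon\bfu$ for some
$a>\rho$. This contradicts Lemma \ref{least}(b).
\end{proof}

\begin{corollary}[{\cite[Proposition 19 and Theorem 14]{BBY}}]
Let $(a,\bfb)$ be a characteristic point.
\begin{itemize}
\item[(a)] $\Lambda(a,\bfb)\ge1$, with equality exactly when
$(a,\bfb)=(\rho,\btau)$.
\item[(b)] If $(\rho,\btau)$ is a characteristic point different from
$(a,\bfb)$, then $a<\rho$.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), combine \eqref{ge1}, Theorem \ref{main}(d) and
$\Lambda(\rho,\btau)\le1$. For (b), Lemma \ref{least}(b) gives $a\le\rho$ and
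$\bT(a)\le\bfb$. So $a=\rho$ would give $(\rho,\btau)\le(a,\bfb)$, contrary
to Proposition \ref{antichain}.
\end{proof}

\section{An Open Problem about Characteristic Points}\label{sec open}

Question 2 of \cite{BBY} asks whether a well-conditioned system must have
only finitely many characteristic points. For one equation every
characteristic point is an eigenpoint, so there is at most one. For three
equations the answer is no, by Example \ref{surface}. We have not settled the
case in between.

\begin{question}
Can a well-conditioned system of two equations have infinitely many
characteristic points?
\end{question}

\appendix

\section{An Example}\label{app example}

The following system has a whole surface of characteristic points. Theorem
\ref{main} still identifies its extreme point by a single check.

\begin{example}\label{surface}
Consider the well-conditioned system
\begin{align*}
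y_1&=x\bigl(1+y_1^2(y_2+y_3)\bigr),\\
y_2&=x\bigl(1+y_2^2(y_1+y_3)\bigr),\\
y_3&=x\bigl(1+y_3^2(y_1+y_2)\bigr).
\end{align*}
With $p=y_1y_2y_3$ and $q=y_1y_2+y_1y_3+y_2y_3$, we have $G_i=x(1-p+qy_i)$.
Take any $\bfb>\bzero$ with $p(\bfb)=1$, and put $a=1/q(\bfb)$. Then
$(a,\bfb)$ is a positive solution, and
\[
\bigl(I-J_\bG(a,\bfb)\bigr)_{ij}
=a\,\frac{\partial p}{\partial y_j}(\bfb)
-a\,b_i\,\frac{\partial q}{\partial y_j}(\bfb).
\]
This $3\times3$ matrix is a difference of two matrices of rank one, so it is
singular. Hence every such $(a,\bfb)$ is a characteristic point.

Now let $\beta=4^{-1/3}$. The point $(2\beta/3,\beta,\beta,\beta)$ is a
positive solution, and there each row of $J_\bG$ sums to $4\beta^3=1$. So it
is the eigenpoint, and $\rho=\frac23\,4^{-1/3}$.
\end{example}

\section{Background Material}\label{app background}

\subsection{Non-negative power series}
A power series in $k$ variables with non-negative coefficients defines a
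nondecreasing map $[0,\infty]^k\to[0,\infty]$, with the convention
$0\cdot\infty=0$. By monotone convergence, this map preserves limits of
nondecreasing sequences. Evaluation commutes with formal composition, because
sums of non-negative terms may be rearranged. If the series converges at a
positive point $\mathbf{r}$, then it is continuously differentiable at every
positive point $\mathbf{s}<\mathbf{r}$, and its derivatives there may be
computed term by term. This applies to $\bG$ at each interior point of
$\domp(\bG)$.

\subsection{Non-negative matrices}
The \emph{spectral radius} of a square matrix is the largest modulus of an
eigenvalue. It depends continuously on the entries. We use the following part
of the Perron--Frobenius theorem; see \cite[Theorem 8.4.4]{HJ}.

\begin{proposition}\label{PF}
The spectral radius of an irreducible non-negative matrix is an eigenvalue,
with a positive left eigenvector and a positive right eigenvector.
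\end{proposition}

\end{document}
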